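# The Critical Level Spacing Distribution of the one-dimensional Anderson Model with Long-Range Correlated Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level statistics of the Anderson chain with disorder spectrum $|q|^{-\alpha}$ at $\alpha=2$ and throughout the window $L^{2-\alpha}\to g\in(0,\infty)$, for every disorder strength $\kappa$ and over the whole spectrum. The levels converge to a superposition of independent Brownian carousels, one for each classically allowed well of a Brownian potential. For $|E|<2-\kappa/2$ the averaged spacing distribution has an exponential tail and the repulsion exponent $\beta=\sqrt{1+8\mu/g}-1$, where $\mu>1$ is an explicit Dirichlet eigenvalue. At $\alpha=2$ this gives $\beta>2$, and $\beta\to2$ at the edges of that band. Outside the band there is no repulsion. In particular, the critical distribution is not the semi-Poisson law.

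## I. Introduction & Motivation

A particle on an open chain of $L$ sites with random onsite energies is described by the Anderson Hamiltonian [1]

$$H=\sum_{j=1}^L\epsilon_jc_j^+c_j+\sum_{j=1}^{L-1}(c_j^+c_{j+1}+h.c.),\tag{1}$$

with the hopping energy as the unit. Independent $\epsilon_j$ localize all states. De Moura and Lyra [2] gave the potential a power spectrum $|q|^{-\alpha}$, normalized each sample, and found extended states for $\alpha>2$. Later simulations located these states in a central band that narrows linearly with the disorder strength [3,4].

The nature of this transition has been debated since. Carpena et al. [5] reported a change from Poisson to non-Poisson level spacings. Albrecht and Wimberger [6] computed the nearest neighbor distribution (NND) of the levels over the $(\kappa,\alpha)$ plane and saw a smooth crossover in $1\lesssim\alpha\lesssim2$. They asked for the *critical distribution*, gave numerical evidence against the semi-Poisson law $4se^{-2s}$, and called for a theory of the crossover. Building on Ref. [7], Santos Pires et al. [8] found that the localization length ceases to be finite at $\alpha=1$, while the logarithm of the conductance scales as $L^{2-\alpha}$. Recent simulations also see changes near both values [9]. To our knowledge, the critical distribution has not been identified.

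The closest rigorous result is due to Kritchevski, Valkó and Virág [10]. For *independent* $\epsilon_j$ of size $L^{-1/2}$ they showed that the levels converge to a Brownian carousel, a type of process introduced in Refs. [11,12]. Its level repulsion is stronger than any power. We use their phase equation, but their theorem does not apply here. Our potential is of order one, and it supplies both the slow profile and the scattering noise. Its normalization depends on the whole sample, and its turning points accumulate.

We prove that the NND has a limit when $L^{2-\alpha}$ does, and we derive its shape. Section II states the results, and Sects. III and IV prove them. We do not treat fixed $\alpha\ne2$ or the interacting particles of Ref. [6].

## II. Correlated Disorder

As in Ref. [6], we start from

$$\sum_{l=1}^{N/2}(2\pi l/N)^{-\alpha/2}\cos(2\pi lj/N+\phi_l),\qquad N\gg L,\tag{2}$$

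with independent uniform phases. The $\epsilon_j$ are obtained by shifting and rescaling each sample to have minimum $-\kappa/2$ and maximum $\kappa/2$.

We take $N\to\infty$ first. For $\alpha<3$, Lindeberg's theorem then replaces Eq. (2), up to an irrelevant shift and factor, by the centered Gaussian sequence $X_j$ with $X_0=0$ and

$$\operatorname{Var}(X_j-X_i)=\frac1{2\pi}\int_{-\pi}^{\pi}4\sin^2\frac{(j-i)q}2\,S_L(q)\,dq,\qquad S_L(q)=L^{2-\alpha}|q|^{-\alpha}.$$

Thus $\epsilon_j=\sigma_LL^{-1/2}X_j+b_L$, where $\sigma_L$ and $b_L$ depend on the extrema of $X$. Throughout, $\kappa>0$ is fixed and $\alpha=\alpha_L$ satisfies

$$L^{2-\alpha}\to g\in(0,\infty).\tag{3}$$

The point $\alpha=2$ corresponds to $g=1$. The profile $B_L(x)=L^{-1/2}X_{\lfloor Lx\rfloor}$ converges in law to a standard Brownian motion $B$ on $[0,1]$ (App. 1). The potential therefore converges to

$$V(x)=\sigma\Big(B(x)-\frac{\max B+\min B}2\Big),\qquad\sigma=\frac\kappa{\max B-\min B}.$$

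### A. Localization Measure

Let $E_1<\dots<E_L$ be the levels. Put $\rho_0(u)=\pi^{-1}(4-u^2)^{-1/2}$ for $|u|<2$, and $\rho_0=0$ otherwise. The smooth density of states of a sample is $\rho_L(E)=L^{-1}\sum_j\rho_0(\epsilon_j-E)$.

We shall use *Weyl's law*: this expression counts the levels in an energy interval up to $o(L)$, for any stretch of the chain and any boundary conditions. It follows by cutting the stretch into blocks on which the potential is almost constant.

The unfolded spacings and the local counting function are

$$s_n=L\int_{E_n}^{E_{n+1}}\rho_L,\qquad\mathcal N_L(\lambda)=\#\{n:E<E_n\le E+\lambda/L\},\quad\lambda\ge0.$$

Unfolding with $\rho_L$ takes the place of the average over about twenty neighboring spacings used in Ref. [6].

### B. The Limiting Process

Fix $E$ and $B$. Expectations in this subsection are conditional on them until Eq. (8). A *well* is a connected component of $\{x:|V(x)-E|<2\}$. On the wells define $k(x)\in(0,\pi)$ by $2\cos k=V-E$, and introduce two measures,

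$$dm=\frac{dx}{2\pi\sin k},\qquad dt=g\sigma^2w(V-E)\,dx,\qquad w(u)=\frac1{2(4-u^2)\arccos^2(|u|/2)}.\tag{4}$$

The density of states is $\rho=m([0,1])$. Since $\int\rho\,dE=1$, it is finite for almost every $E$. Up to a factor $4L$, the rate $dt/dx$ is the perturbative Lyapunov exponent of Ref. [13] at wave number $k(x)$.

Let $Z$ be a complex Brownian motion whose real and imaginary parts are independent, each with variance $dt$. On a compact interval $I$ inside a well, start from $\theta=0$ and solve, for all $\lambda$ together,

$$d\theta=2\pi\lambda\,dm+\operatorname{Re}\big[(e^{-i\theta}-1)\,dZ\big].\tag{5}$$

Call the final value $\theta_I(\lambda)$. By the comparison theorem, solutions are ordered by their initial values and drifts, and they cross $2\pi\mathbb Z$ only upwards. The difference of two solutions with equal drift is a martingale of constant sign.

Let the starting point decrease to the left end $a$ of a well $W=(a,b)$. The solution then increases to a limit $\theta_x$ with mean $2\pi\lambda m(a,x)$. For integers $l\ge1$, upward crossing and Markov's inequality give

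$$\mathbb E\Big(\frac{\theta_x}{2\pi}-l\Big)_+=\lambda\int_a^x\mathbb P(\theta_y\ge2\pi l)\,dm(y)\le\frac{\lambda^2m(a,x)^2}{2l}.\tag{6}$$

So $\theta_x$ is a uniformly integrable submartingale. It converges as $x\uparrow b$ to some $\theta_W$, and $\theta_I\to\theta_W$ in $L^1$ as $I\uparrow W$.

*If $b$ is a turning point, then $\theta_W\in2\pi\mathbb Z$.* Indeed, Lévy's modulus of continuity gives $dt/dx\ge c/(|x-b|\,|\ln|x-b||)$ near $b$, so $t$ diverges there. Convergence of $\theta$ requires $\int\sin^2(\theta/2)\,dt<\infty$, which forces the claim.

Take independent noises $Z$ and independent uniform angles $U_W\in[0,2\pi)$ for the wells, and set

$$\mathcal N(\lambda)=\sum_W\mathcal N_W(\lambda),\qquad\mathcal N_W(\lambda)=\Big\lfloor\frac{\theta_W(\lambda)+U_W}{2\pi}\Big\rfloor.\tag{7}$$

Define $\mathcal N_I$ in the same way. The mean of $\mathcal N(\lambda)$ is $\lambda\rho$. Its increments are stationary, because $\theta(\lambda_0+\lambda)-\theta(\lambda_0)$ solves Eq. (5) with the rotated noise $e^{-i\theta(\lambda_0)}dZ$. Hence the probability of an empty interval is convex in its length.

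Now average over $B$ as well, and define

$$v_E(s)=\frac{\mathbb E[\rho\,\mathbf 1\{\mathcal N(s/\rho)=0\}]}{\mathbb E\rho},\qquad Q_E(s)=v_E(s)-1+s=\frac{\mathbb E[\rho\,(\mathcal N(s/\rho)-1)_+]}{\mathbb E\rho}.\tag{8}$$

The right derivative $F_E=Q_E'$ is the integrated NND at energy $E$.

### C. Analytical Results

**Theorem 1 (scaling limit).** *Assume Eq. (3).*

*(a) Let $E$ be uniform on any bounded interval, independently of the disorder. For any finite set of $\lambda$, the variables $(E,B_L,\mathcal N_L(\lambda))$ converge jointly in law to $(E,B,\mathcal N(\lambda))$.*

*(b) For every energy interval $A$ and all but countably many $s>0$,*

$$\frac1L\,\mathbb E\,\#\{n:E_n\in A,\ s_n\le s\}\longrightarrow\int_A\mathbb E[\rho(E)]\,F_E(s)\,dE.$$

We call $|E|<2-\kappa/2$ the *central band*. It is empty for $\kappa\ge4$. For $E$ in this band, let $\mu=\mu(E,\kappa)$ be the lowest eigenvalue of

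$$-\tfrac12\phi''(u)=\mu\,w(u-E)\,\phi(u),\qquad\phi(\pm\kappa/2)=0.\tag{9}$$

Let $p_W=m(W)/\rho$ be the share of a well in the density of states.

**Theorem 2 (critical distribution).**

*(a) In the central band,*

$$F_E(s)=s^{1+\beta+o(1)}\quad(s\to0),\qquad\beta=\sqrt{1+8\mu/g}-1,\tag{10}$$

*and $e^{-Cs}\le1-F_E(s)\le e^{-cs}$ for large $s$, with $c,C>0$. Moreover $\mu>1$, and $\mu\to1$ as $|E|\uparrow2-\kappa/2$.*

*(b) For almost every $E$ with $2-\kappa/2<|E|<2+\kappa/2$, and for every $g$,*

$$\lim_{s\to0}\frac{F_E(s)}s=\frac{\mathbb E[\rho\,(1-\sum_Wp_W^2)]}{\mathbb E\rho}\in(0,1).\tag{11}$$

*(c) For almost every $|E|<2+\kappa/2$, one has $v_E(s)\to e^{-s}$ as $g\to\infty$, which is Poisson statistics. As $g\to0$,*

$$v_E(s)\to\mathbb E\Big[\rho\prod_W(1-sp_W)_+\Big]\Big/\mathbb E\rho.$$

*In the central band this last limit corresponds to the NND $\delta(s-1)$.*

Three consequences bear on Ref. [6].

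1. The semi-Poisson law and the Wigner surmise both have $\beta=1$. At $\alpha=2$ we find $\beta>2$ in the central band and no repulsion outside it. By Fatou's lemma, the NND of the whole spectrum has no repulsion for any $\kappa$ or $g$. Neither law is the critical distribution.

2. The crossover is smooth in $g$, and by (c) it is completed within $|\alpha-2|=O(1/\ln L)$. At accessible sizes it therefore looks broad.

3. In the central band, linear repulsion occurs exactly at $g=8\mu/3$, that is, at
$$\alpha=2-\frac{\ln(8\mu/3)+o(1)}{\ln L}.$$
This value lies below 2 and increases with $\kappa$. The best semi-Poisson fits of Ref. [6] show the same trend. That comparison is only qualitative, since the fits use the whole spectrum at finite $L$.

## III. Level Statistics in the Presence of Turning Points

This section proves Theorem 1. We fix finitely many values of $\lambda$, including zero. At an arbitrarily small cost in probability, we assume that $\sigma_L$ and $1/\sigma_L$ are bounded.

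We use the following elementary estimate. Suppose that all partial products of matrices $M_j$, and their inverses, have norm at most $K$. Then replacing $M_j$ by $M_j+r_j$ changes each partial product by at most

$$K\Big[\exp\Big(K^2\sum_j\|r_j\|\Big)-1\Big].\tag{12}$$

### A. Separating Profile and Noise

Fix a small $q_0>0$, which will tend to zero after $L\to\infty$. Split off the spectral density $S^{\rm f}(q)=S_L(\max(|q|,q_0))$. Up to an additive constant, this gives $X=\bar X+\zeta$ with independent Gaussian parts:

- The fast part $\zeta$ is stationary with spectral density $S^{\rm f}$.
- The increments $\xi_j=\bar X_{j+1}-\bar X_j$ are stationary, with spectrum in $[-q_0,q_0]$ and variance $O(q_0)$.

Write $\zeta_j=\sum_ra_r\eta_{j-r}$ with independent standard Gaussians $\eta_i$. The $a_r$ are the Fourier coefficients of $\sqrt{S^{\rm f}}$, whose derivative has bounded variation on the circle. So $|a_r|\le C/(1+r^2)$, and the $a_r$ converge in $\ell^1$ as $L\to\infty$.

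Discarding the terms with $|r|>\sqrt L$ changes all $\epsilon_j$, and hence all levels, by $O(L^{-5/4}\ln L)$ in probability. As $E$ is uniform, the counts $\mathcal N_L(\lambda)$ are unchanged with probability tending to one. We make this truncation from now on.

With probability tending to one, $\max|\zeta_j|\le\frac12\ln L$. By Lemma 3 in App. 1, the extrema of $X$ then lie in two *zones* of radius $L^{4/5}$ around the extrema of $\bar X$. We may therefore compute $\sigma_L$ and $b_L$ from these zones alone.

Fix disjoint compact intervals $I_1<\dots<I_p$ in $(0,1)$. Let $\mathcal G$ be generated by $E$, by $\bar X$, and by all $\eta_i$ within distance $\sqrt L$ of a zone or of a site outside $\bigcup LI_i$. Then $\mathcal G$ determines the normalization, the potential outside the intervals, and the background

$$\bar\epsilon_j=\sigma_LL^{-1/2}\bar X_j+b_L.$$

Inside the intervals, the conditioning affects $\zeta$ only on a bounded number of *exceptional stretches*, each of length $O(L^{4/5})$. Elsewhere $\zeta$ keeps its law, and it is independent in different intervals.

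### B. Crossing a Well

Define $k_j$ by $2\cos k_j=\bar\epsilon_j-E$. Suppose that $k_j\in[k_0,\pi-k_0]$ on all the intervals, with $k_0\ge q_0$. After the substitution $\psi_j\to(-1)^j\psi_j$, the eigenvalue equation at $E+\lambda/L$ reads

$$\psi_{j+1}+\psi_{j-1}=(2\cos k_j+v_j)\psi_j,\qquad v_j=\sigma_LL^{-1/2}\zeta_j-\lambda/L.$$

Introduce

$$z_j=\sqrt{\cot(k_j/2)}\,(\psi_j-\psi_{j-1})+i\sqrt{\tan(k_j/2)}\,(\psi_j+\psi_{j-1}),\qquad\varphi_j=2\arg z_j.$$

Let $M_i^\lambda$ map the real-valued phase $\varphi$ at the start of $I_i$ to that at its end. Let $\Phi_i^\lambda$ be the flow across $I_i$ of

$$d\varphi=2\pi\lambda\,dm+\operatorname{Re}(e^{-i\varphi}dZ),\tag{13}$$

with $m$ and $t$ computed from $\bar\epsilon$ and $\sigma_L$. For equal initial phases, the difference $\varphi^\lambda-\varphi^0$ has the law of the solution of Eq. (5).

**Proposition.** *Conditionally on $\mathcal G$, the maps $M_i^\lambda$ can be coupled to $\Phi_i^\lambda+U_i$, where all flows $\Phi_i$ and uniform angles $U_i$ are independent. Up to multiples of $2\pi$ that do not depend on $\lambda$, the uniform distance between the maps tends to zero in probability as $L\to\infty$ and then $q_0\to0$.*

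*Proof.* Write $\mathsf Kz=\operatorname{Im}z$. Substitution gives

$$z_{j+1}=D_j\,e^{ik_j/2}\Big(1+\frac{v_j}{\sin k_j}\mathsf K\Big)e^{ik_j/2}z_j.$$

Here $D_j$ changes $k_j$ to $k_{j+1}$ in the definition of $z$. It has the form $D_jz=z+\delta_jd(k_j)\bar z+O(\delta_j^2|z|)$, with $\delta_j=\sigma_LL^{-1/2}\xi_j$ and a smooth function $d$.

*Removing the slow part.* The multiplier $(e^{iq}-e^{2ik})^{-1}$ is smooth and bounded for $|q|\le q_0$ and $k\in[k_0,\pi-k_0]$. Applied to $\xi$, it yields a stationary Gaussian field with

$$\chi_{j+1}(k)-e^{2ik}\chi_j(k)=\xi_j.$$

By Sobolev's inequality in $k$, the quantity $\hat\chi_j=\sup_k(|\chi_j|+|\partial_k\chi_j|)$ has second moment $O(q_0)$ and bounded fourth moment.

Substitute $z_j\to z_j+u_j\bar z_j$ with $u_j=\sigma_LL^{-1/2}d(k_j)\chi_j(k_j)$. Then $\max|u_j|\to0$ in probability, and the terms linear in $\delta_j$ cancel. Next remove the rotation by $\Theta_j=\sum_{i<j}k_i$. One step becomes $(1+r_j)(1+v_jA_j)$, where $A_j$ is nilpotent and $\mathcal G$-measurable, and

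$$A_jz=\frac{z-e_j\bar z}{2i\sin k_j}+o(|z|),\qquad e_j=e^{-2i\Theta_j-ik_j},\qquad\|r_j\|\le\frac CL(\xi_j^2+\hat\chi_j^2+\hat\chi_{j+1}^2).$$

In particular $\sum\|r_j\|=O(q_0)$ in probability. We omit the $r_j$ for the moment.

*Exceptional stretches.* Condition only on $\bar X$, and give the two parameters $\sigma_L$ and $E-b_L$ deterministic values. By Lemma 4(a) in App. 2, each partial product over an exceptional stretch differs from 1 by $O(L^{-1/10})$ in every moment.

The factors are Lipschitz in the two parameters, with a constant polynomial in $L$. A union bound over a polynomially fine net, followed by Eq. (12), makes these products $1+o(1)$ for all admissible parameter values simultaneously. This includes the actual random values. We may thus set $A_j=0$ on the exceptional stretches.

*The diffusion limit.* Now condition on $\mathcal G$. By Skorokhod's representation, we may treat the data as deterministic, with $\bar\epsilon_{\lfloor Lx\rfloor}\to V(x)$ uniformly and $\sigma_L\to\sigma$. Since $E$ has a density, $k(x)\neq\pi/2$ for almost every $x$. Summing geometric series over long fixed blocks then shows that $e_j$ and $e_j^2$ average to zero against continuous functions of $j/L$.

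The covariances of $\zeta$ converge in $\ell^1$, and $e_j\bar e_i=e^{-2ik_j(j-i)}+o(1)$ for fixed $j-i$. Consequently

$$\sum_j\frac{v_j}{\sin k_j}\to-2\pi\lambda m-\gamma,\qquad\sum_j\frac{v_je_j}{\sin k_j}\to\tilde Z,$$

where $\gamma$ is a real Brownian motion and $\tilde Z$ is an independent isotropic complex one. Their variances are given by $S^{\rm f}$ at wave numbers $0$ and $2k$:

$$\mathbb E\,d\gamma^2=\frac{g\sigma^2dx}{q_0^2\sin^2k},\qquad\mathbb E|d\tilde Z|^2=\frac{g\sigma^2dx}{4\min(k,\pi-k)^2\sin^2k}=2\,dt.$$

At second order we have

$$A_jA_iz=-\frac{(1-e_j\bar e_i)z+(e_j-e_i)\bar z}{4\sin^2k_j}+o(|z|)$$

for fixed $j-i$. The coefficient of $\bar z$ averages to zero. The drift $\Gamma$ in Lemma 4(b) is therefore multiplication by a complex number. That lemma gives uniform convergence in law of the partial products to the solution of

$$dz=\tfrac i2(2\pi\lambda\,dm+d\gamma)\,z+\tfrac i2\,\bar z\,d\tilde Z+\Gamma z\,dx.$$

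By Itô's formula,

$$d\varphi=2\pi\lambda\,dm+d\omega+\operatorname{Re}(e^{-i\varphi}d\tilde Z),\qquad d\omega=d\gamma+2\operatorname{Im}\Gamma\,dx.$$

Hence $\varphi-\omega$ solves Eq. (13) with $dZ=e^{-i\omega}d\tilde Z$, and this noise is independent of $\omega$. The final value of $\omega$ is Gaussian with variance at least $g\sigma^2|I_i|/q_0^2$. Modulo $2\pi$ it becomes uniform as $q_0\to0$, whatever $\mathcal G$-measurable rotation is added.

Finally, the limiting matrices have determinant one, so their norms are determined by the flow (13). The law of that flow does not depend on $q_0$. The constant $K$ in Eq. (12) is therefore tight uniformly in $q_0$, and the $r_j$ can be restored. ∎

### C. Joining the Wells

The rest of the chain contains the turning points, and its transfer matrices may be arbitrarily large. We control it by an averaging identity. If $h$ is nondecreasing, $h(\varphi+2\pi)=h(\varphi)+2\pi$, and $U$ is uniform, then

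$$\mathbb E\,|h(a+U)-h(b+U)|=|a-b|.\tag{14}$$

Likewise $\mathbb E|\Phi_i^\lambda(a)-\Phi_i^\lambda(b)|=|a-b|$, by monotonicity and the martingale property. *Phase errors therefore propagate in $L^1$ without amplification.*

By Sturm's oscillation theorem,

$$2\pi\mathcal N_L(\lambda)=\Psi^\lambda-\Psi^0,\qquad\Psi^\lambda=h_p^\lambda\circ M_p^\lambda\circ\dots\circ h_1^\lambda\circ M_1^\lambda(h_0^\lambda).$$

Here $h_0^\lambda$ is the phase with which the Dirichlet solution enters $I_1$, and $h_i^\lambda$ crosses the gap after $I_i$. The last map includes rounding down to $2\pi\mathbb Z$, which represents the right boundary condition. All $h_i^\lambda$ are $\mathcal G$-measurable and nondecreasing in $\lambda$. For $i\ge1$ they satisfy the hypotheses of Eq. (14). We make three replacements.

**1. Replace $M_i^\lambda$ by $\Phi_i^\lambda+U_i$.** By the Proposition, outside an event of small probability, $\Psi^\lambda$ lies between the compositions built from $\Phi_i^\lambda+U_i\pm\delta$. These two multiples of $2\pi$ differ by $2p\delta$ on average, and $\delta>0$ is arbitrary. The replacement thus changes $\Psi^\lambda$ only with small probability.

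**2. Replace $h_i^\lambda$ by $h_i^0$.** The $L^1$ cost is the angular average $\Delta_i$ of $h_i^\lambda-h_i^0$. By Sturm's theorem, $\Delta_i/2\pi$ is the number of levels of the $i$th gap in $(E,E+\lambda/L]$, averaged over boundary conditions at its cuts.

Restrict $(E,B_L)$ to a cell $A\times\mathcal B$. Here $A$ is a short energy interval, and $\mathcal B$ is a set of profiles whose boundary has Wiener measure zero. If $A$ is short enough, the uniform angle distributions belonging to different $E\in A$ agree within a factor 2. We can then integrate over $E$ with fixed boundary conditions. Weyl's law gives

$$\limsup_L\,\mathbb E\Big[\sum_i\Delta_i;\,A\times\mathcal B\Big]\le8\pi\lambda\,\mathbb E\Big[m\Big([0,1]\setminus\bigcup_iI_i\Big);\,A\times\mathcal B\Big].\tag{15}$$

**3. Round the relative phase.** Successively for $i<p$, round $\varphi^\lambda-\varphi^0$ at the end of $I_i$ to the nearest multiple of $2\pi$. All $\lambda$ then enter the next interval with the same phase modulo $2\pi$. The relative phases gained in the intervals are thus independent, with the laws of the $\theta_{I_i}$. The $L^1$ cost is $\sum_{i<p}\mathbb E\operatorname{dist}(\theta_{I_i},2\pi\mathbb Z)$.

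After these replacements the count is the sum of the nearest integers to $\theta_{I_i}/2\pi$ for $i<p$, plus $\mathcal N_{I_p}$. Replacing these integers by $\mathcal N_{I_i}$ costs no more than step 3 did.

It remains to choose the intervals. Fix $\delta>0$. For almost every $(E,B)$, Sect. II B provides intervals with rational endpoints, one in each of finitely many wells, such that

$$m\Big([0,1]\setminus\bigcup I_i\Big)+\sum_{i<p}\mathbb E\operatorname{dist}(\theta_{I_i},2\pi\mathbb Z)+\mathbb E\Big|\mathcal N-\sum_i\mathcal N_{I_i}\Big|<\delta.\tag{16}$$

To obtain them, first choose the wells and then push the endpoints outwards. Every chosen well except possibly the last ends at a turning point. If there is no well, take the empty family, for which Eq. (15) bounds $\mathcal N_L$ itself.

There are countably many such families, lying inside the wells is an open condition on $(E,B)$, and $\rho$ is integrable. Up to probability $\delta$, the space of $(E,B)$ therefore splits into finitely many cells as in step 2. Each has its own family and its own $k_0$, and the left side of Eq. (16) has total expectation $O(\delta)$. Apply steps 1–3 on each cell. Letting $L\to\infty$, then $q_0\to0$, and then $\delta\to0$ proves Theorem 1(a).

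For (b), use $L\int^E\rho_L$ as the energy variable. Up to boundary terms, which vanish by Weyl's law,

$$\frac1L\sum_{E_n\in A}(s_n-s)_+=\int_A\rho_L(E)\,\mathbf 1\{\text{no level within unfolded distance }s\text{ above }E\}\,dE.$$

Approximate $\rho_0$ in $L^1$ by continuous functions. This shows that $\rho_L(E)$ converges jointly with the counts, and that the unfolded distance $s$ corresponds to $\lambda=s/\rho+o(1)$. By (a), the expectation tends to $\int_A\mathbb E[\rho]\,v_E(s)\,dE$. These functions are convex in $s$, so their derivatives converge wherever the limit is differentiable. This proves (b). ∎

## IV. The Critical Distribution

### A. The Central Band

Here the whole chain is one well, and $\rho$ is bounded above and below by positive constants. Its total scattering time is $T=t([0,1])\asymp\sigma^2$. In the time $t$, Eq. (5) with $\lambda=s/\rho$ becomes

$$d\theta=f(t)\,dt+2\sin(\theta/2)\,d\mathsf W,\qquad f\asymp s/T,\qquad\int_0^Tf\,dt=2\pi s,\tag{17}$$

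where $\mathsf W$ is a Brownian motion independent of $B$. Small spacings turn out to come from the rare profiles with large $T$.

**Lemma 1.** *As $t\to\infty$, $\mathbb P(T>t)=e^{-(\mu/g+o(1))t}$.*

*Proof.* For the upper bound, consider the event $l\le\sigma^2<l+1$, with $l$ a large integer. The Brownian motion $\tilde B(y)=\sqrt l\,B(y/l)$ satisfies $V(x)=V(0)+\tilde B(lx)+O(1/l)$. Replace $V(0)$ by the nearest point $a$ of a finite $\delta$-net. Then $a+\tilde B$ stays within $2\delta$ of $[-\kappa/2,\kappa/2]$, and

$$\mathcal A_l:=\int_0^lw(a+\tilde B-E)\,dy\ge(1-C\delta)\,T/g.$$

Let $\phi_\delta,\mu_\delta$ be the ground state and eigenvalue of Eq. (9) on the interval enlarged by $3\delta$. The process $\phi_\delta(a+\tilde B(y))\,e^{\mu_\delta\mathcal A_y}$, stopped on leaving that interval, is a nonnegative martingale. So our event, together with $T\ge t$, has probability at most $C_\delta e^{-\mu_\delta(1-C\delta)t/g}$. Only $O(t)$ values of $l$ are compatible with $T\in[t,t+1]$. Summing and letting $\delta\to0$ gives the upper bound.

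For the lower bound, tilt the law of $\tilde B$ by the same martingale with $\delta=0$ and $a=0$. It becomes an ergodic diffusion on $(-\kappa/2,\kappa/2)$ with drift $\phi'/\phi$. Under the tilted law, its range fills the interval and $\mathcal A_l/l$ tends to a constant $\bar w>0$. Hence $\sigma^2\sim l$ and $T\sim g\bar wl$ in probability. Undoing the tilt costs at most a factor $Ce^{\mu\mathcal A_l}$, which proves the bound. ∎

**Lemma 2.** *Let $\tau_f$ be the time at which the equation in (17), with constant drift $f$, first reaches $2\pi$. For each $\nu>0$,*

$$\mathbb Ee^{-\nu\tau_f}=f^{\sqrt{1+8\nu}+o(1)}\qquad(f\to0).$$

*Proof.* As in Refs. [10,11], put $y=\ln\tan(\theta/4)$. This process has unit noise and drift $b(y)=\frac12\tanh y+\frac f2\cosh y$. The passage time from $y_1$ to $y_2>y_1$ has Laplace transform $\exp(-\int_{y_1}^{y_2}r)$, where $r\ge0$ solves

$$r'=2\nu-2br-r^2.$$

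Since $b\ge-\frac12$, comparison with constant drift shows that $r$ is bounded uniformly in $f$.

Let $\ell=\ln(1/f)$. Away from $y=0$ and $y=\pm\ell$, the drift is close to $-\frac12$ on $(-\ell,0)$ and to $\frac12$ on $(0,\ell)$. There the Riccati equation attracts $r$ to its positive root $\sqrt{b^2+2\nu}-b$. Thus

$$\int_{-\ell}^{\ell}r=\big(2\sqrt{1/4+2\nu}+o(1)\big)\,\ell.$$

The passages through $y<-\ell$ and $y>\ell$ each increase $\theta$ by $O(f)$. By optional stopping they have bounded mean duration. By Jensen's inequality they contribute $O(1)$ to the exponent. ∎

*Proof of Theorem 2(a).* Let $\tau$ be the hitting time of $2\pi$ in Eq. (17). Equations (6) and (8) give, for small $\delta>0$,

$$c\,\delta s\,\mathbb P(\tau\le(1-\delta)T)\le Q_E(s)\le Cs\,\mathbb P(\tau\le T).$$

The event $T\notin[s^\delta,s^{-\delta}]$ is less likely than any power of $s$, by Lemma 1 and the Gaussian tail of the range of $B$. Outside it, $\tau$ is bounded by the hitting times $\tau_f$ with constant drifts $f=s^{1\pm2\delta}$. These are independent of $T$.

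Integrating over $T$ with Lemma 1 bounds both probabilities by Laplace transforms $\mathbb Ee^{-\nu\tau_f}$, with $\nu=\mu/g+O(\delta)$. Lemma 2 and $\delta\to0$ now yield

$$Q_E(s)=s^{1+\sqrt{1+8\mu/g}+o(1)}.$$

Since $Q_E(s)\le sF_E(s)\le Q_E(2s)$, Eq. (10) follows.

For large $s$, the martingale part of $\theta_T$ has quadratic variation at most $4T$. Hence

$$v_E(s)\le C\,\mathbb P(\theta_T<2\pi)\le C\,\mathbb P(T>s)+Ce^{-\pi^2(s-1)^2/2s}\le e^{-cs}.$$

Conversely, the event $T\in[s,2s]$ has probability at least $e^{-Cs}$ by Lemma 1. On it, $f$ is bounded by a constant. The solution with that constant drift, started at $\pi$, dominates $\theta$. It stays in $(\pi/2,3\pi/2)$ up to time $2s$ with probability at least $e^{-C's}$, and then $\mathcal N=0$ with probability at least $1/4$. So $v_E$ also has an exponential lower bound. Convexity transfers both bounds to $1-F_E=-v_E'$.

Finally, compare $w$ with $w_0(u)=2/(4-u^2)^2$. We have $w\le w_0$, and $w/w_0\to1$ as $|u|\to2$. For $w_0$, the ground state on an interval $[u_-,u_+]$ is

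$$\sqrt{4-u^2}\,\sin\frac{\pi\,(\operatorname{artanh}\frac u2-\operatorname{artanh}\frac{u_-}2)}Y,\qquad Y=\operatorname{artanh}\frac{u_+}2-\operatorname{artanh}\frac{u_-}2,$$

with eigenvalue $1+\pi^2/Y^2$. The variational principle gives $\mu\ge1+\pi^2/Y^2>1$. As $|E|\uparrow2-\kappa/2$, restrict the trial functions to $|u|>2-\delta$. There $w\ge(1-O(\delta))w_0$ and $Y\to\infty$, so $\mu\to1$. ∎

### B. Outside the Central Band

Condition on $B$, and put $\lambda=s/\rho$ and $\varepsilon_W=\mathbb E(\mathcal N_W-1)_+$. Equation (6) gives $\varepsilon_W\le(sp_W)^2/2$. We claim that in fact $\varepsilon_W=o(s^2)$ for each well.

For $a<a'<x<b$, let $\theta'$ be the solution started from zero at $a'$. Gronwall's inequality gives $\mathbb E\theta_x'^2=O(\lambda^2)$. The difference $\theta_x-\theta_x'$ is nonnegative with mean $2\pi\lambda m(a,a')$. Therefore

$$\mathbb P(\theta_x\ge2\pi)\le O(\lambda^2)+2\lambda m(a,a').$$

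Since $a'$ can be taken arbitrarily close to $a$, this probability is $o(\lambda)$. Dominated convergence in Eq. (6) proves the claim.

The wells are independent, so

$$\mathbb E(\mathcal N-1)_+=s-1+\prod_W(1-sp_W+\varepsilon_W)=\frac{s^2}2\Big(1-\sum_Wp_W^2\Big)+\sum_W\varepsilon_W+O(s^3),$$

with a uniform remainder. We average with the weight $\rho$ by dominated convergence and differentiate using convexity. This gives the limit in Eq. (11).

The limit is below one because $\sum p_W^2>0$. It is positive because, at these energies, $V$ passes from allowed to forbidden values and back with positive probability. Such a profile has at least two wells. This proves Theorem 2(b). ∎

### C. The Two Ends of the Crossover

Condition on $B$ again. Within one well let $v(x)=\mathbb E(1-\theta_x/2\pi)_+$, so that $v(b)=\mathbb P(\mathcal N_W=0)$. By Eq. (6),

$$v(x)=1-\lambda\int_a^x\mathbb P(\theta_y<2\pi)\,dm(y).\tag{18}$$

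As $g\to0$, we have $\theta_y\to2\pi\lambda m(a,y)$ in probability inside the well. Hence $v(b)\to(1-sp_W)_+$.

As $g\to\infty$, apply Itô's formula to $-\ln(2\pi+g^{-1}-\theta)$, up to the hitting time of $2\pi$, on a compact subinterval of the well. The drift of this process is nonnegative, and it is at least $c_\delta g$ while $\theta\in[\delta,2\pi)$. Its oscillation is $O(\ln g)$. So the integral of $\mathbb P(\delta\le\theta_y<2\pi)$ over the subinterval is $O(g^{-1}\ln g)$.

We can therefore replace $\mathbb P(\theta_y<2\pi)$ by $v(y)$ in Eq. (18), with vanishing error. It follows that $v(b)\to e^{-sp_W}$. The methods of Ref. [14] give a related Poisson limit for the Sine$_\beta$ process.

In both cases $1-v(b)\le sp_W$, so we may multiply over the wells and average. This proves Theorem 2(c). ∎

## V. Conclusion & Perspectives

The crossover seen in Ref. [6] has a scaling limit in the variable $g=L^{2-\alpha}$, given by Eqs. (4)–(8) for every disorder strength. In the central band, the critical distribution combines power-law repulsion with an exponential tail, as the semi-Poisson law does. Its exponent, however, varies continuously with energy and disorder, and it exceeds two at $\alpha=2$. Outside that band, independent wells remove the repulsion.

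Our results concern the disorder-averaged NND with $N\to\infty$ taken first. Open questions include the rate of convergence in $L$, the subleading factors in Eq. (10), and the effect of interactions on these statistics.

## Appendix: Technical Details

### 1. Correlated disorder

Substituting $q=p/L$ shows that an increment of $B_L$ over a lattice distance $x$ has variance

$$\frac1{2\pi}\int_{|p|\le\pi L}4\sin^2(xp/2)\,|p|^{-\alpha}dp.$$

As $\alpha\to2$ this tends to $x$, and it is at most $Cx^{\alpha-1}$. Kolmogorov's criterion gives convergence to Brownian motion.

**Lemma 3.** *With probability tending to one, the set of sites with $X_j\ge\max X-3\ln L$ has diameter at most $L^{4/5}$. The same holds for the minimum.*

*Proof.* The function $G(y)=\max_j(X_j+yj/\sqrt L)$ is convex, with slopes in $[0,\sqrt L]$. Let $d(y)$ be the diameter in question for the tilted sequence. Testing with its two outermost near-maximizers gives, for $u>0$,

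$$u\,d(y)/\sqrt L\le G(y+u)+G(y-u)-2G(y)+6\ln L.$$

The second difference has integral at most $u^2\sqrt L$. Taking $u=L^{-1/4}$ gives $\int_0^1d(y)\,dy\le(1+6\ln L)L^{3/4}$. So for some deterministic $y_L\in[0,1]$, we have $\mathbb P(d(y_L)>L^{4/5})\to0$.

The tilt shifts $L$ consecutive increments by $y_L/\sqrt L$. Its squared Cameron–Martin norm is at most

$$\frac1{2\pi L}\int_{-\pi}^\pi\frac{\sin^2(Lq/2)}{\sin^2(q/2)}\,\frac{dq}{4\sin^2(q/2)S_L(q)}\le C\int_{\mathbb R}\sin^2(p/2)\,|p|^{\alpha-4}dp=O(1).$$

The likelihood ratio thus has bounded second moment. The Cauchy–Schwarz inequality transfers the conclusion to the untilted sequence. ∎

### 2. Products of random matrices

**Lemma 4.** *Let $v_j$ be as in Sect. III B, with deterministic bounded $\sigma_L$ and unconditioned $\zeta$. Let $A_j$ be deterministic, uniformly bounded matrices.*

*(a) In the ordered product of $1+v_jA_j$ over $hL\le L$ consecutive sites, the term $\mathcal I_n$ of degree $n$ satisfies $\|\mathcal I_n\|_{L^p}\le(C_ph)^{n/2}/\sqrt{n!}$ for every finite $p$.*

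*(b) Suppose that $\sum_{j\le Lx}v_jA_j$ converges in finite-dimensional distributions to a Gaussian process $\mathsf G$ with independent increments, whose mean and covariance have bounded densities. Suppose also that, with $\Gamma$ bounded,*

$$\sum_{Lx<i<j\le Ly}\operatorname{Cov}(v_j,v_i)A_jA_i\to\int_x^y\Gamma\qquad\text{for all }x<y.$$

*Then the partial products converge in law, uniformly in $x$, to the solution of $d\mathsf Y=(d\mathsf G+\Gamma\,dx)\mathsf Y$ with $\mathsf Y(0)=1$. The convergence is joint in finitely many $\lambda$.*

*Proof.* (a) For even $p$, removing the ordering of the indices bounds the $p$th moment of an entry of $\mathcal I_n$ by

$$C^{np}(n!)^{-p}\sum_{j_1,\dots,j_{np}}|\mathbb E\,v_{j_1}\cdots v_{j_{np}}|.$$

Apply Wick's formula. After summation, each pair contributes at most $Ch$, and each singleton at most $Ch\le C\sqrt h$. There are at most $2^{np}(np)^{np/2}$ partitions into pairs and singletons. The claim follows from $n^n\le e^nn!$.

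(b) Tightness follows from (a), Hölder's inequality and Kolmogorov's criterion. Divide the chain into blocks of $hL$ sites and delete $O(\sqrt L)$ factors between neighboring blocks. By (a) this costs $o(1)$, and the blocks become independent.

Each block equals $1+\mathcal I_1+\mathbb E\mathcal I_2+e$, where $\|e\|_{L^2}=O(h)$ and $\|\mathbb Ee\|=O(h^{3/2})$. Let $\delta_l$ be the mean square error caused by dropping $e$ from the first $l$ blocks. Independence gives $\delta_{l+1}\le(1+Ch)\delta_l+Ch^2$, so $\delta_l=O(h)$ for $l\le1/h$.

As $L\to\infty$, the remaining product converges to the Euler scheme of the stated equation, up to $O(h^2)$ per step. Letting $h\to0$ completes the proof. ∎
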